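\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\def\F{\mathbb F}
\def\R{\mathbb R}
\def\EX{\mathbb E}
\def\Tie{Tiet\"{a}v\"{a}inen}
\def\finito{{\hspace*{\fill}\mbox{$\blacksquare$}}\medskip}
\def\ceil#1{\left\lceil #1 \right\rceil}
\def\floor#1{\left\lfloor #1 \right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\Tie's bound is tight to within one\\ for distributions with limited independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\Tie\ bounded the covering radius of a $k$-wise independent distribution on $\{0,1\}^n$ by the
smallest zero $\tau(n,k)$ of a Krawtchouk polynomial. Results of Bazzi and of Boppana, H{\aa}stad,
Lee, and Viola show that this bound gives the deviation of the worst covering radius from
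$\frac n2$ up to a constant factor. We replace the constant factor by an additive error of one: for
all $1\le k\le n-1$, the largest covering radius lies between $\lfloor\tau(n,k)-\sqrt{k/n}\rfloor$ and
$\floor{\tau(n,k)}$. This answers two questions of Bazzi. For odd $k$ up to a small constant times
$n$, the lower bound is achieved by the uniform distribution on a code. Linear codes behave
differently. We show that a linear code of relative dual distance $\delta\in(0,\frac12)$ has
relative covering radius at most $\frac12-\sqrt{\delta/2}+o(1)$, which improves on \Tie's bound for
every such $\delta$. The lower bound rests on an exact evaluation, in a Krawtchouk basis, of the
binomial expectations of $q(v)q(v+1)$ and $v\,q(v)q(v+1)$ for an arbitrary low degree polynomial $q$.
\end{abstract}

\section{Introduction}\label{intro}

A probability distribution $\mu$ on $\{0,1\}^n$ is {\em $k$-wise independent} if its projection on
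every set of $k$ coordinates is uniform. Its {\em covering radius} is the largest Hamming distance
from a point of the cube to the support of $\mu$. This paper is about the quantity
\[
R(n,k)=\max\{\mbox{covering radius of }\mu~:~\mu\mbox{ is $k$-wise independent on }\{0,1\}^n\}.
\]
The problem comes from coding theory. By a theorem of Delsarte (see \cite{MS77}), a code
$C\subset\{0,1\}^n$, linear or not, has dual distance greater than $k$ exactly when the uniform
distribution on $C$ is $k$-wise independent.

Let $\xi_s^{(n)}$ be the smallest zero of the Krawtchouk polynomial $K_s^{(n)}$, and set
\[
\tau(n,k)=\left\{\begin{array}{ll}
\xi_s^{(n)}&\mbox{if $k=2s-1$,}\\
\xi_s^{(n-1)}&\mbox{if $k=2s$.}
\end{array}\right.
\]
The following bound was proved for codes, and its proof applies to distributions \cite{Baz17}.

\begin{theorem}[\Tie\ \cite{T90,T91}]\label{tiet}
{\bf (Upper bound on the covering radius)}
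If $1\le k\le n-1$, then $R(n,k)\le\tau(n,k)$.
\end{theorem}

When $k\to\infty$ and $k=o(n)$, we have $\frac n2-\tau(n,k)\sim\sqrt{kn/2}$. Bazzi proved that this is
the right order of magnitude for small $k$.

\begin{theorem}[Bazzi \cite{Baz17}]\label{bazzi}
{\bf (Tightness up to a constant factor)}
If $k$ and $n$ are larger than suitable absolute constants and $k\le n^{1/3}/\log^2n$, then
$R(n,k)\ge\frac n2-\sqrt{kn}$.
\end{theorem}

His proof gives $\sqrt{0.93kn}$ in place of $\sqrt{kn}$. Boppana, H{\aa}stad, Lee, and Viola
\cite{BHLV19} obtained $R(n,k)\ge\frac n2-O(\sqrt{kn})$ for all $k$. In the form quoted in
\cite{DILV24}, their result provides, for even $k$, a $k$-wise independent distribution whose
Hamming weights are within $5\sqrt{kn/2}$ of $\frac n2$. On the upper bound side, Boyvalenkov,
\"{O}zbudak, and Stoyanova \cite{BOS26} recently refined Theorem \ref{tiet} for codes and even $k$,
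using further information such as the size of the code. These results leave a gap of order
$\sqrt{kn}$ in the value of $R(n,k)$.

For {\em linear} codes whose dual distance is a large enough fraction of $n$, Theorem \ref{tiet} is
not tight; see, e.g., \cite{SS93,AHLL99,AB02}. Bazzi asked whether it also fails to be tight for
$k$-wise independent distributions in that regime. Our main result shows that it is tight in every
regime, to within one.

\begin{theorem}\label{main}
{\bf (The largest covering radius of a $k$-wise independent distribution)}
For all integers $1\le k\le n-1$,
\[
\floor{\tau(n,k)-\sqrt{k/n}}~\le~R(n,k)~\le~\floor{\tau(n,k)}.
\]
Moreover, if $k$ is odd and $a$ denotes the left-hand side, then some $k$-wise independent
distribution on $\{0,1\}^n$ is supported on vectors of Hamming weight between $a$ and $n-a$.
\end{theorem}

Thus $R(n,k)$ is $\floor{\tau(n,k)}$ or $\floor{\tau(n,k)}-1$, and it is the former whenever the
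fractional part of $\tau(n,k)$ is at least $\sqrt{k/n}$. The latter value occurs infinitely often
(Section \ref{note}). In particular, as $k\to\infty$, uniformly in $n>k$,
\begin{equation}\label{asym}
R(n,k)=\frac n2-(1+o(1))\sqrt{\frac k2\left(n-\frac k2\right)}.
\end{equation}

Theorem \ref{bazzi} was derived in \cite{Baz17} from a statement about polynomials and the binomial
distribution $B_n(w)=2^{-n}\binom nw$. We get the following form of that statement.

\begin{corollary}\label{poly}
{\bf (Low degree polynomials)}
Let $1\le k\le n$ and let $f\in\R[v]$ have degree at most $k$. If $f(w)\le0$ for all
$w\in\{0,\ldots,n\}$ with $|w-\frac n2|\le\sqrt{kn/2}+2$, then $\EX_{B_n}f\le0$.
\end{corollary}

Bazzi's version has $\sqrt{kn}$ in place of $\sqrt{kn/2}+2$ and assumes $k\le n^{1/3}/\log^2n$. He
asked whether this assumption is needed, and the corollary shows that it is not. By Theorem
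\ref{tiet} and linear programming duality, the constant $1/\sqrt2$ cannot be lowered.

Next we ask whether non-uniform probabilities are needed to reach \Tie's bound. For odd $k$ up to a
constant fraction of $n$, they are not.

\begin{theorem}\label{codes}
{\bf (Lower bound for unrestricted codes)}
There are absolute constants $c_0,c_1>0$ such that, for each $n$ and each odd $k\le c_0n$, some code
$C\subset\{0,1\}^n$ of size at most $(n/k)^{c_1k}$ has dual distance greater than $k$ and covering
radius at least $\lfloor\tau(n,k)-\sqrt{k/n}\rfloor$.
\end{theorem}

Linearity, on the other hand, is an obstruction once the dual distance exceeds a constant times
$\sqrt n$.

\begin{theorem}\label{linear}
{\bf (Upper bound for linear codes)}
Let $C\subset\F_2^n$ be a linear code with dual distance at least $d$ and covering radius $R$.
\begin{itemize}
\item[a)] If $n\to\infty$ and $d/n\to\delta\in(0,\frac12)$, then
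$R\le\big(\frac12-\sqrt{\delta/2}+o(1)\big)n$.
\item[b)] There is an absolute constant $c_2$ such that, if $c_2\sqrt n\le d\le n/4$, then
$R\le\tau(n,d-1)-\frac{d^{3/2}}{200\sqrt n}$.
\end{itemize}
\end{theorem}

In the setting of (a), \Tie's bound is
$\big(\frac12-\sqrt{(\delta/2)(1-\delta/2)}+o(1)\big)n$, which is strictly larger. According to
\cite{Baz17}, it was the best bound known for linear codes when $\delta$ is small, and we know of no
later improvement in that range. We make no claim that (a) is the best bound for large $\delta$. We
also do not settle Bazzi's remaining question, on whether linear codes with $d=o(n)$ can have
covering radius $\frac n2-O(\sqrt{dn})$.

To prove Theorem \ref{main}, we look for a distribution on an interval of integers with the same
first $k$ moments as $B_n$. By duality, it suffices to check the sign of $\EX_{B_n}f$ for polynomials
$f$ whose interior zeros come in pairs of adjacent integers. Such an $f$ is $q(v)q(v+1)$ times factors
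vanishing at the endpoints. As a quadratic form in $q$, its expectation is tridiagonal in the basis
of Krawtchouk polynomials of length $n+1$, and its matrix is very close to the one that defines
$\tau(n,k)$.

The reduction to paired zeros is classical. It is Gale's evenness condition \cite{Gal63} and is part
of the theory of the discrete moment problem \cite{KS66}. The moment problem was applied to $k$-wise
independence by Benjamini, Gurel-Gurevich, and Peled \cite{BGP12}. Closest to our argument is the
work of Peled, Yadin, and Yehudayoff \cite{PYY11}, who compared polynomials with paired zeros to
squares in order to estimate the largest probability that $k$-wise independent bits are all $1$.
What is new here is the exact tridiagonal form and the resulting eigenvalue comparison.

Theorem \ref{codes} relies on the designs of Kuperberg, Lovett, and Peled \cite{KLP17}. Theorem
\ref{linear} uses \Tie's polynomial with degree larger than the dual distance, and bounds the
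contribution of the dual codewords. Combining the polynomial method with estimates of distance
distributions is the approach of Ashikhmin and Barg \cite{AB02}. Degrees beyond the dual distance
also appear in decoded quantum interferometry \cite{JSW24} and, for MDS codes over large fields, in
the worst-case results of Sun and Wootters \cite{SW26} and of Horinaga and Yamakawa \cite{HY26}, the
latter using list decoding. Our bound on the error terms was suggested by the principle that a list
decodable linear code corrects random errors up to its list decoding radius (Pernice, Sprumont, and
Wootters \cite{PSW25}). We prove the version that we need by direct counting.

\section{Paper outline}

Section \ref{prelim} fixes notation and collects facts about Krawtchouk polynomials. Section
\ref{moment} gives the criterion for solving a moment problem on the integers. The key lemma is in
Section \ref{tech}, and Section \ref{together} derives Theorem \ref{main} and Corollary \ref{poly}
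from it. Theorems \ref{codes} and \ref{linear} are proved in Sections \ref{codesS} and \ref{linearS}.
Section \ref{conc} lists open questions.

\section{Preliminaries}\label{prelim}

\subsection{Terminology}\label{term}

For integers $a\le b$, let $[a:b]=\{a,\ldots,b\}$. The Hamming weight of $x\in\{0,1\}^n$ is $|x|$, and
$\chi_z(x)=(-1)^{\sum_ix_iz_i}$. If $\mu$ is a distribution on $\{0,1\}^n$ and $f\in\R[v]$, we write
$\EX_\mu f$ for $\EX_{x\sim\mu}f(|x|)$. If $\mu$ is $k$-wise independent and $\deg f\le k$, then
$\EX_\mu f=\EX_{B_n}f$.

We call $\pi:[a:b]\to\R_{\ge0}$ a {\em $k$-quadrature on $[a:b]$}, where $[a:b]\subset[0:n]$, if
\[
\sum_{w=a}^b\pi(w)f(w)=\EX_{B_n}f\qquad\mbox{for all $f\in\R[v]$ of degree at most $k$.}
\]
Taking $f=1$ shows that $\pi$ is a probability distribution. Sample $w\sim\pi$ and then a uniformly
random vector $x$ of weight $w$. Any $j\le k$ given coordinates of $x$ are all $1$ with probability
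\begin{equation}\label{allones}
\sum_w\pi(w)\binom wj\Big/\binom nj=\EX_{B_n}\binom vj\Big/\binom nj=2^{-j}.
\end{equation}
So $x$ is $k$-wise independent, and its weight is in $[a:b]$. Considering the distance from the zero
vector, we see that a $k$-quadrature on $[a:b]$ implies $R(n,k)\ge a$.

\subsection{Krawtchouk polynomials preliminaries}

The identities below are standard; see \cite{MS77,Lev95}. The Krawtchouk polynomials
$K_j=K_j^{(n)}$ are defined by $\sum_jK_j(v)y^j=(1-y)^v(1+y)^{n-v}$, and $K_{-1}=0$. The polynomial
$K_j$ has degree $j$, and $K_j(|x|)=\sum_{|z|=j}\chi_z(x)$. For $i,j\in[0:n]$,
\begin{equation}\label{orth}
\EX_{B_n}K_iK_j=\delta_{ij}\binom nj,\qquad (n-2v)K_j=(j+1)K_{j+1}+(n-j+1)K_{j-1}.
\end{equation}
Multiplying the generating function by $1+y$ and by $1-y$ gives
\begin{equation}\label{shift}
K_j^{(n+1)}(v)=K_j(v)+K_{j-1}(v),\qquad K_j^{(n+1)}(v+1)=K_j(v)-K_{j-1}(v).
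\end{equation}
For $n\ge2$, we have the values
\begin{equation}\label{values}
K_s(0)=\binom ns,\qquad K_s(1)=\binom ns\frac{n-2s}n,\qquad K_s(2)=\binom ns\frac{(n-2s)^2-n}{n(n-1)}.
\end{equation}

\paragraph{Zeros as eigenvalues.}
Let $\kappa_j=K_j/\sqrt{\binom nj}$ and $\alpha_j=\sqrt{j(n-j+1)}$. For $j<n$, the recurrence in
(\ref{orth}) reads
\begin{equation}\label{rec}
(n-2v)\kappa_j=\alpha_{j+1}\kappa_{j+1}+\alpha_j\kappa_{j-1}.
\end{equation}
Let $A_s$ be the symmetric tridiagonal matrix, indexed by $[0:s-1]$, with zero diagonal and
off-diagonal entries $\alpha_1,\ldots,\alpha_{s-1}$. By (\ref{rec}), its eigenvalues are the numbers
$n-2\xi$, where $\xi$ is a zero of $K_s$. Its largest eigenvalue is therefore
\begin{equation}\label{rayleigh}
\lambda_s=\lambda_s^{(n)}=n-2\xi_s^{(n)}=\max_{\|u\|_2=1}~2\sum_{j=1}^{s-1}\alpha_j|u_{j-1}u_j|.
\end{equation}
In particular, $\lambda_s^{(n)}$ is nondecreasing in $n$.

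\begin{lemma}\label{lam}
If $1\le s\le n/2$, then $2s-2\le\lambda_s\le2\sqrt{(s-1)n}$. As $s\to\infty$, uniformly in $n\ge2s$,
we have $\lambda_s=(2+o(1))\sqrt{s(n-s)}$.
\end{lemma}
{\bf Proof:}
By (\ref{values}), $K_s^{(2s)}(1)=0$, so $\lambda_s^{(n)}\ge\lambda_s^{(2s)}\ge2s-2$. The $\alpha_j$
increase for $j\le s$, so (\ref{rayleigh}) gives $\lambda_s\le2\alpha_{s-1}\le2\sqrt{(s-1)n}$. Taking $u$
constant on the last $t=\ceil{\sqrt s}$ coordinates and zero elsewhere gives
$\lambda_s\ge2(1-1/t)\alpha_{s-t+1}$. Both $\alpha_{s-1}$ and $\alpha_{s-t+1}$ are
$(1+o(1))\sqrt{s(n-s)}$.
\finito

\section{Discrete moment problem machinery}\label{moment}

Call a polynomial {\em paired} if it has the form $Q(v)=q(v)q(v+1)$, where $q$ is monic and all its
zeros are integers. We allow $q=1$. A paired polynomial is a product of factors $(v-i)(v-i+1)$ with
$i$ an integer, so it is nonnegative at every integer. The next lemma is classical
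\cite{Gal63,KS66}, and we include its short proof.

\begin{lemma}\label{gale}
{\bf (Reduction to paired polynomials)}
Let $a$, $b$, and $k\ge1$ be integers with $b-a\ge k$. Let $\Lambda$ be a linear functional on the real
polynomials of degree at most $k$. Assume that $\Lambda(f)\ge0$ for each $f$ of degree exactly $k$ of
the form
\begin{equation}\label{form}
f(v)=(v-a)^{\sigma}(b-v)^{\sigma'}Q(v),\qquad\sigma,\sigma'\in\{0,1\},\quad Q\mbox{ paired.}
\end{equation}
Then there is $\nu:[a:b]\to\R_{\ge0}$ such that $\Lambda(f)=\sum_w\nu(w)f(w)$ for all $f$ of degree at
most $k$.
\end{lemma}
{\bf Proof:}
Consider the polyhedral cone of polynomials of degree at most $k$ that are nonnegative on $[a:b]$. By
Farkas' lemma, it is enough to show that $\Lambda\ge0$ on this cone. Since $[a:b]$ has more than $k$
points, the cone contains no line, and so it is generated by its extreme rays.

Let $f$ span an extreme ray. The ambient space has dimension $k+1$, so at least $k$ of the constraints
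$f(w)\ge0$ are tight. Hence $f$ has degree $k$ and has $k$ simple zeros, all in $[a:b]$. Split the zeros
into maximal runs of consecutive integers. No run contains both $a$ and $b$, as $b-a\ge k$. If a run
contains neither, then $f$ is positive at the two integers adjacent to it, so its length is even. If
$a$ is in a run of odd length, remove $a$ and set $\sigma=1$; otherwise set $\sigma=0$. Do the same
with $b$ and $\sigma'$. The remaining zeros split into pairs of adjacent integers. So $f$ is a multiple
of a polynomial of the form (\ref{form}). The multiplier is positive, because both polynomials are
nonnegative on $[a:b]$ and not identically zero there.
\finito

\section{Proof technique}\label{tech}

If weights were allowed to be real numbers, Lemma \ref{gale} would hold with squares $q(v)^2$ in
place of paired polynomials. For $\deg q\le s-1$, (\ref{rec}) and (\ref{rayleigh}) give
$\EX_{B_n}(v-\xi_s^{(n)})q^2\ge0$, and \Tie's bound would be attained by the Gauss quadrature. The
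whole difficulty is thus the cost of passing from $q(v)^2$ to $q(v)q(v+1)$. The following lemma shows
that this moves the threshold by less than one.

\begin{lemma}\label{key}
{\bf (Key lemma)}
Let $1\le s\le n/2$, and assume that $\xi=\xi_s^{(n)}\ge2$. Let $\epsilon=\sqrt{\frac{s-1}{n-s+2}}$. If
$q\in\R[v]$ has degree at most $s-1$ and $Q(v)=q(v)q(v+1)$, then $\EX_{B_n}Q\ge0$ and
\[
(\xi-\epsilon)\,\EX_{B_n}Q~\le~\EX_{B_n}vQ~\le~(n-\xi+\epsilon)\,\EX_{B_n}Q.
\]
\end{lemma}
{\bf Proof:}
Expand $q$ in the Krawtchouk polynomials of length $n+1$, as $q=\sum_{j=0}^{s-1}q_jK_j^{(n+1)}$. By
(\ref{shift}), $q(v)=F(v)+G(v)$ and $q(v+1)=F(v)-G(v)$, where
\[
F=\sum_{j=0}^{s-1}q_jK_j,\qquad G=\sum_{j=0}^{s-1}q_jK_{j-1}.
\]
Hence $Q=F^2-G^2$.

{\em The two quadratic forms.}
By orthogonality,
\[
\EX_{B_n}Q=\sum_{j=0}^{s-1}D_jq_j^2,\qquad\mbox{where }D_j=\binom nj-\binom n{j-1}>0.
\]
By (\ref{orth}), $\EX_{B_n}(n-2v)K_iK_j$ vanishes unless $|i-j|=1$, and it equals $j\binom nj$ when
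$i=j-1$. Let $h_j=n-2j+2$. Since $j\binom nj=(n-j+1)\binom n{j-1}$,
\[
\EX_{B_n}(n-2v)Q=2\sum_{j=1}^{s-1}\left(j\binom nj-(j-1)\binom n{j-1}\right)q_{j-1}q_j
=2\sum_{j=1}^{s-1}h_j\binom n{j-1}q_{j-1}q_j.
\]
For $1\le j\le s-1$, we have
\[
D_j=\binom n{j-1}\frac{h_j-1}j,\qquad D_{j-1}=\binom n{j-1}\frac{h_j+1}{n-j+2}.
\]
So, in the variables $u_j=q_j\sqrt{D_j}$,
\begin{equation}\label{forms}
\EX_{B_n}Q=\|u\|_2^2,\qquad\EX_{B_n}(n-2v)Q=2\sum_{j=1}^{s-1}\beta_ju_{j-1}u_j,
\end{equation}
where $\beta_j>0$ is given by
\[
\beta_j^2=j(n-j+2)\left(1+\frac1{h_j^2-1}\right).
\]

{\em Comparison with $A_s$.}
Since $K_s(0)>0$ and $\xi\ge2$, we have $K_s(2)\ge0$. By (\ref{values}), $(n-2s)^2\ge n$. For
$1\le j\le s-1$, we have $h_j\ge n-2s+4$, so $h_j^2-1\ge n+15>n-j+2$. Therefore
\[
\beta_j^2\le j(n-j+3)=\alpha_j^2\left(1+\frac2{n-j+1}\right),
\]
and hence
\[
\beta_j\le\alpha_j+\frac{\alpha_j}{n-j+1}=\alpha_j+\sqrt{\frac j{n-j+1}}\le\alpha_j+\epsilon.
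\]
Combining this with (\ref{forms}), (\ref{rayleigh}), and $\sum_j|u_{j-1}u_j|\le\|u\|_2^2$, we get
\[
\left|\EX_{B_n}(n-2v)Q\right|\le(\lambda_s+2\epsilon)\|u\|_2^2=(n-2\xi+2\epsilon)\,\EX_{B_n}Q.
\]
This is the claimed pair of inequalities.
\finito

\section{Putting things together}\label{together}

We first construct the quadratures. The lower bound on $\pi$ in part (a) is used only in Section
\ref{codesS}.

\begin{lemma}\label{quad}
{\bf (Quadratures on the integers)}
Let $1\le k\le n-1$, and assume that $a=\lfloor\tau(n,k)-\sqrt{k/n}\rfloor\ge2$. Then $n-2a\ge k$, and:
\begin{itemize}
\item[a)] If $k$ is odd, there is a $k$-quadrature $\pi$ on $[a:n-a]$ with
$\pi(w)\ge\frac{B_n(w)}{2n^2}$ for all $w\in[a:n-a]$.
\item[b)] If $k$ is even, there is a $k$-quadrature on $[a:n]$.
\end{itemize}
\end{lemma}
{\bf Proof:}
Let $s=\ceil{k/2}$. Let $m=n$ if $k$ is odd and $m=n-1$ if $k$ is even. Then $s\le m/2$ and
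$\xi:=\xi_s^{(m)}=\tau(n,k)>a\ge2$. By Lemma \ref{lam}, $m-2a>\lambda_s^{(m)}\ge2s-2$. Thus
$m-2a\ge2s-1$, which says that $n-2a\ge k$ for both parities.

Lemma \ref{key} applies with $m$ in place of $n$, and its $\epsilon$ satisfies
\[
\epsilon\le\sqrt{\frac{2s-2}{m+4}}\le\sqrt{\frac{k-1}n}\le\sqrt{\frac kn}-\frac1{2\sqrt{kn}}
\le\sqrt{\frac kn}-\frac1{2n}.
\]
So $\xi-\epsilon-a\ge\frac1{2n}$. For each paired $Q$ of degree $2s-2$, we conclude that
\begin{equation}\label{slack}
\EX_{B_m}(v-a)Q\ge\frac{\EX_{B_m}Q}{2n}\qquad\mbox{and}\qquad\EX_{B_m}(m-a-v)Q\ge\frac{\EX_{B_m}Q}{2n}.
\end{equation}

{\em Proof of (a).}
We use Lemma \ref{gale} with $b=n-a$ and
\[
\Lambda(f)=\EX_{B_n}f-\frac1{2n^2}\sum_{w=a}^bB_n(w)f(w).
\]
Since $k=2s-1$, the polynomials to be checked are $f=(v-a)Q$ and $f=(b-v)Q$, with $Q$ paired of degree
$2s-2$. As $Q$ is nonnegative on the integers, $\sum_{w=a}^bB_n(w)f(w)\le n\,\EX_{B_n}Q$. So
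$\Lambda(f)\ge0$ by (\ref{slack}). With $\nu$ as in Lemma \ref{gale}, take
$\pi(w)=\nu(w)+\frac{B_n(w)}{2n^2}$.

{\em Proof of (b).}
We use Lemma \ref{gale} with $b=n$ and $\Lambda=\EX_{B_n}$. Since $k=2s$, there are two types of
polynomials to check. A paired polynomial of degree $2s$ is nonnegative on $[0:n]$, so its expectation
is nonnegative. The other type is $f=(v-a)(n-v)Q$, with $Q$ paired of degree $2s-2$. Since
$(n-w)B_n(w)=\frac n2B_{n-1}(w)$, we have $\EX_{B_n}f=\frac n2\,\EX_{B_m}(v-a)Q$, which is nonnegative by
(\ref{slack}).
\finito

\paragraph{Proof of Theorem \ref{main}.}
The upper bound is Theorem \ref{tiet}, since $R(n,k)$ is an integer. If $a\ge2$, the other claims
follow from Lemma \ref{quad} and Section \ref{term}.

Assume that $a\le1$. The uniform distribution on the vectors of odd weight is $(n-1)$-wise independent
and has covering radius $1$, so $R(n,k)\ge a$. If $n$ is even, its weights are in $[1:n-1]$, which gives
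the last claim. If $n$ and $k$ are both odd, then $k\le n-2$. In this case, take a uniform vector of odd
weight in $\{0,1\}^{n-1}$ and append an independent uniform bit.
\finito

Estimate (\ref{asym}) follows from Theorem \ref{main}, (\ref{rayleigh}), and Lemma \ref{lam}.

\paragraph{Proof of Corollary \ref{poly}.}
If $k\ge n-1$, the hypothesis covers all of $[0:n]$. Otherwise, let $s=\floor{k/2}+1$, so that
$k\le2s-1\le n-1$. Theorem \ref{main} gives a $(2s-1)$-wise independent $\mu$ whose weights differ from
$\frac n2$ by at most $\frac n2-\xi_s^{(n)}+2=\frac{\lambda_s}2+2$. By Lemma \ref{lam}, this is at most
$\sqrt{kn/2}+2$. Hence $\EX_{B_n}f=\EX_\mu f\le0$.
\finito

\subsection{Note on the additive error}\label{note}

The upper bound in Theorem \ref{main} is not always attained. Let $L\ge5$ be coprime to $6$ and let
$n=(L^2+2)/3$, an odd integer. The zeros of $K_3^{(n)}$ are $\frac n2$ and
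$\frac12(n\pm\sqrt{3n-2})$, so $\tau=\tau(n,5)=\frac{n-L}2$ is an integer. Suppose that a $5$-wise
independent $\mu$ has covering radius $\tau$. After a translation, all its weights are at least $\tau$.
The polynomial
\[
f(v)=(v-\tau)\left(v-\frac n2\right)^2(v-n+\tau)^2
\]
is $K_3$ times a quadratic, so $\EX_\mu f=\EX_{B_n}f=0$. As $f\ge0$ on $[\tau,\infty)$ and $\frac n2$ is not
an integer, all the weights of $\mu$ are $\tau$ or $n-\tau$. Then $\EX_\mu(n-2v)^2=3n-2$, whereas
$\EX_{B_n}(n-2v)^2=n$. This contradiction shows that $R(n,5)=\tau-1$.

\section{Proof of Theorem \ref{codes}}\label{codesS}

We round the quadrature of Lemma \ref{quad}(a) to one with small denominators, and then replace each
Hamming sphere by a design of the prescribed size. A {\em $k$-design of weight $w$} is a nonempty set of
weight-$w$ vectors in $\{0,1\}^n$ such that, for each $j\le k$ and any $j$ coordinates, exactly a
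$\binom wj/\binom nj$ fraction of the vectors are $1$ on all these coordinates.

\begin{theorem}[Kuperberg, Lovett, and Peled \cite{KLP17}]\label{klp}
{\bf (Designs of a given size)}
There is an absolute constant $c$ with the following property. Let $1\le k\le w\le n-k$. Let $N$ be an
integer such that $N\binom wj/\binom nj$ is an integer for $1\le j\le k$, and
$\min\{N,\binom nw-N\}\ge(cn/k)^{ck}$. Then there is a $k$-design of weight $w$ and size $N$.
\end{theorem}

This follows from the counting formula in \cite[Theorem 1.4]{KLP17}, after enlarging the constant so
that the relative error in that formula is less than $1$.

Let $k\le c_0n$ be odd, where $c_0\le\frac13$ is a sufficiently small constant. Let
$a=\lfloor\tau(n,k)-\sqrt{k/n}\rfloor$ and $b=n-a$. By Lemma \ref{lam},
$\frac n2-a\le\sqrt{kn/2}+2\le3\sqrt{kn}$. For small $c_0$, this gives $a\ge\max\{k,2\}$. Let $\pi$ be the
quadrature of Lemma \ref{quad}(a).

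\paragraph{Sizes.}
We measure everything in powers of $\Gamma=(n/k)^k$. Since $k\le n/3$, we have $\Gamma\ge3^k$,
$\Gamma\ge n$, and $\binom nj\le(en/k)^k\le\Gamma^2$ for $j\le k$. Fix an absolute constant $A\ge0$ such
that $(cn/k)^{ck}\le\Gamma^A$. The binary entropy function $H$ satisfies
$\binom nw\ge2^{nH(w/n)}/(n+1)$ and $H(p)\ge1-(1-2p)^2$. So, for $w\in[a:b]$,
\begin{equation}\label{sizes}
B_n(w)\ge\frac{2^{-36k}}{n+1}\ge\Gamma^{-38}\qquad\mbox{and}\qquad\pi(w)\ge\Gamma^{-41}.
\end{equation}
Let $P$ be the least common multiple of $\binom n1,\ldots,\binom nk$. For $j\le k$, $\binom nj$ divides
$\binom nk\binom kj$, and $\binom kj$ divides $\mathrm{lcm}(1,\ldots,k)$, which is at most $4^k$. Thus
$P\le\Gamma^4$.

\paragraph{Rounding.}
Let $I=[a:a+k]$, which is contained in $[a:b]$ by Lemma \ref{quad}, and let $I'=[a:b]\setminus I$. The
Lagrange basis polynomials for the nodes $I$ are
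\[
L_{a+i}(v)=(-1)^{k-i}\binom{v-a}i\binom{v-a-i-1}{k-i},\qquad i\in[0:k].
\]
They take integer values on the integers, and they are at most $\Gamma^4$ in absolute value on $I'$.
Being integer-valued, each $L_w$ is an integer combination of $\binom v0,\ldots,\binom vk$. As
$\EX_{B_n}\binom vj=2^{-j}\binom nj$, the number $2^k\EX_{B_n}L_w$ is an integer.

Choose a multiple $N$ of $2^k$ with $\Gamma^{A+50}\le N\le2\Gamma^{A+50}$. Define the integers
\[
N_w=\floor{N\pi(w)}~~\mbox{ for }w\in I',\qquad
N_w=N\,\EX_{B_n}L_w-\sum_{w'\in I'}N_{w'}L_w(w')~~\mbox{ for }w\in I.
\]
The identity $\sum_{w=a}^bN_wf(w)=N\,\EX_{B_n}f$ holds for each Lagrange polynomial $f$, and hence for all
$f$ of degree at most $k$. The numbers $N\pi(w)$ satisfy the same identity. Subtracting the two for
$f=L_w$ gives $|N_w-N\pi(w)|\le n\Gamma^4\le\Gamma^5$ for $w\in I$, and this bound is trivial for
$w\in I'$. By (\ref{sizes}), $N_w\ge\Gamma^{A+9}-\Gamma^5\ge\Gamma^A$ for all $w\in[a:b]$. In particular,
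$w\mapsto N_w/N$ is a $k$-quadrature on $[a:b]$.

\paragraph{The code.}
For $w\in[a:b]$, we have $\Gamma^A\le PN_w\le PN\le\Gamma^{A+55}$. If $c_0$ is small enough, then
$2^n\ge\Gamma^{A+94}$, so (\ref{sizes}) gives $\binom nw\ge2\Gamma^{A+55}$. Theorem \ref{klp} therefore
provides a $k$-design $C_w$ of weight $w$ and size $PN_w$. Let $C=\bigcup_{w=a}^bC_w$. The union is
disjoint, so $|C|=PN\le\Gamma^{A+55}$. Calculation (\ref{allones}), applied to the quadrature $N_w/N$,
shows that the uniform distribution on $C$ is $k$-wise independent. All codewords have weight at least
$a$, so the covering radius of $C$ is at least $a$.
\finito

\section{Proof of Theorem \ref{linear}}\label{linearS}

Let $C\subset\F_2^n$ be a linear code whose dual $C^\perp$ has no nonzero vector of weight less than $d$,
where $1\le d<n/2$ is an integer. Let $J<n/2$ be the {\em Johnson radius}, defined by
$J(n-J)=\frac{dn}2$. Set
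\[
r=\ceil J-1,\qquad t=\ceil{\frac{8\log n}{\log(n/(2d))}},\qquad\ell=r-t.
\]
Theorem \ref{tiet} involves a Krawtchouk polynomial of degree $\floor{d/2}$. We show that for linear
codes the degree can be raised to $\ell$.

\begin{lemma}\label{johnson}
{\bf (\Tie's bound near the Johnson radius)}
If $\ell\ge1$, then the covering radius of $C$ is less than $\xi_\ell^{(n)}+\frac12$.
\end{lemma}

The lemma is proved in Section \ref{johnsonp}. We first deduce the theorem.

\paragraph{Proof of (a).}
Here $t=O(\log n)$, so $\ell=J-O(\log n)$. By Lemma \ref{lam},
\[
\frac n2-\xi_\ell^{(n)}=(1+o(1))\sqrt{J(n-J)}=(1+o(1))\sqrt{dn/2}.
\]

\paragraph{Proof of (b).}
The hypothesis implies $n\ge16c_2^2$, so $n$ and $d^2/n$ are both large when $c_2$ is. From
$J=\frac d2+\frac{J^2}n$ and $J<\frac n2$, we get $\frac d2+\frac{d^2}{4n}\le J\le d$. If
$d\le\frac12n^{2/3}$, then $t\le24$. Otherwise, $\frac{d^2}n\ge\frac14n^{1/3}$ and $t\le8\log_2n+1$. In both
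cases $t+1\le\frac{d^2}{8n}$ for large $c_2$. So, with $s=\floor{d/2}\ge2$,
\[
h:=\ell-s\ge J-1-t-\frac d2\ge\frac{d^2}{8n}.
\]
The ratio $\alpha_{j+h}^2/\alpha_j^2=(1+\frac hj)(1-\frac h{n-j+1})$ decreases in $j$ for $1\le j\le s$.
Hence the last $s\times s$ principal block of $A_\ell$ dominates $(\alpha_\ell/\alpha_s)A_s$ entrywise,
and $\lambda_\ell\ge(\alpha_\ell/\alpha_s)\lambda_s$ by (\ref{rayleigh}). Also by (\ref{rayleigh}),
$\lambda_s\ge\alpha_{s-1}\ge\alpha_s/2$. Using $\ell+s\le n/2$ and $\alpha_s\le\alpha_\ell\le\sqrt{dn}$, we
obtain
\[
\lambda_\ell-\lambda_s\ge\frac{\alpha_\ell-\alpha_s}2=\frac{h(n+1-\ell-s)}{2(\alpha_\ell+\alpha_s)}
\ge\frac h8\sqrt{\frac nd}\ge\frac{d^{3/2}}{64\sqrt n}.
\]
Since $\lambda_s^{(n-1)}\le\lambda_s^{(n)}$, we have $\xi_s^{(n)}\le\tau(n,d-1)+\frac12$ for both parities
of $d$. Lemma \ref{johnson} now gives
\[
R<\xi_s^{(n)}-\frac{\lambda_\ell-\lambda_s}2+\frac12\le\tau(n,d-1)+1-\frac{d^{3/2}}{128\sqrt n}.
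\]
This implies (b) for large $c_2$, because $d^{3/2}/\sqrt n\ge c_2^{3/2}$.
\finito

\subsection{Proof of Lemma \ref{johnson}}\label{johnsonp}

For $i,j\in[0:r]$, let
\[
M_{ij}=\frac{\left|\{(y,z)~:~|y|=i,~|z|=j,~y+z\in C^\perp\setminus\{0\}\}\right|}{\sqrt{\binom ni\binom nj}}.
\]
We show that $M_{ij}$ is polynomially bounded and that it decays geometrically as $i$ and $j$ decrease
together.

\paragraph{Step 1: $M_{ij}\le n^2/2$ for $i,j\le r$.}
This is the Johnson bound. Suppose that a coset $y+C^\perp$ contains $m\ge1$ vectors of weight $j$, and
that $m_p$ of them are $1$ in coordinate $p$. Summing distances over ordered pairs and using
$\sum_pm_p=mj$ and concavity,
\[
m(m-1)d\le\sum_p2m_p(m-m_p)\le\frac{2m^2j(n-j)}n.
\]
That is, $m\,(dn-2j(n-j))\le dn$. As $j<J$, the number $dn-2j(n-j)$ is a positive integer, so
$m\le dn\le n^2/2$. The numerator of $M_{ij}$ is thus at most $\frac{n^2}2\binom ni$. By symmetry it is
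also at most $\frac{n^2}2\binom nj$, and we take the geometric mean of the two bounds.

\paragraph{Step 2: $M_{ij}\le\sqrt{2d/n}\,M_{i+1,j+1}$ for $i,j\le r-1$.}
We compare the contributions of each dual codeword $y+z$ separately. Fix one, of weight $w\ge d$, that
contributes to $M_{ij}$. The vectors $y$ and $z$ have $g=(i+j-w)/2$ common ones, and they have
$w_1=i-g$ and $w_2=j-g$ ones, respectively, in the support of $y+z$. Here $g,w_1,w_2$ are nonnegative
integers and $w_1+w_2=w$. The codeword accounts for $\binom w{w_1}\binom{n-w}g$ pairs in $M_{ij}$ and for
$\binom w{w_1}\binom{n-w}{g+1}$ pairs in $M_{i+1,j+1}$. Put
\[
\rho=\frac{i+j}2+1,\qquad p=g+1=\rho-\frac w2,\qquad p'=n-w-g=n-\rho+1-\frac w2.
\]
Then $\rho\le r<J<\frac n2$ and $1\le p<p'$. The square of the ratio of the first contribution to the
second is
\[
\left(\frac p{p'}\right)^2\frac{(n-i)(n-j)}{(i+1)(j+1)}
=\left(\frac p{p'}\right)^2\frac{(p'+w_2)(p'+w_1)}{(p+w_1)(p+w_2)}=\phi(w_1)\phi(w_2),
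\quad\mbox{where }\phi(x)=\frac{1+x/p'}{1+x/p}.
\]
The function $\phi$ is positive and decreasing on $[0,\infty)$, with $\phi(0)=1$. One of $w_1,w_2$ is at
least $w/2$, so
\[
\phi(w_1)\phi(w_2)\le\phi(w/2)=\frac{1-\frac{w/2}\rho}{1-\frac{w/2}{n-\rho+1}}\le\psi(w/2),
\quad\mbox{where }\psi(x)=\frac{1-x/\rho}{1-x/(n-\rho)}.
\]
The function $\psi$ is decreasing on $[0,\rho]$, and $\rho>\frac w2\ge\frac d2>\frac{\rho(n-\rho)}n$. Therefore
\[
\psi(w/2)\le\psi\left(\frac{\rho(n-\rho)}n\right)=\frac\rho{n-\rho}\le\frac J{n-J}=\frac{dn}{2(n-J)^2}\le\frac{2d}n.
\]

\paragraph{Step 3: the test polynomial.}
Applying Step 2 $t$ times and then Step 1, we get
\[
M_{ij}\le\left(\frac{2d}n\right)^{t/2}\frac{n^2}2\le\frac1{2n^2}\qquad\mbox{for }i,j\le\ell.
\]
Let $\mu$ be the uniform distribution on any coset of $C$. Then $|\EX_\mu\chi_z|$ is $1$ for
$z\in C^\perp$ and $0$ otherwise. Expanding $K_iK_j$ in characters gives
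\begin{equation}\label{almost}
\left|\EX_\mu\kappa_i\kappa_j-\delta_{ij}\right|\le M_{ij}\le\frac1{2n^2}\qquad\mbox{for }i,j\le\ell.
\end{equation}
Let $u$ be a unit eigenvector of $A_\ell$ with eigenvalue $\lambda_\ell$, and let
$q=\sum_{j=0}^{\ell-1}u_j\kappa_j$. By (\ref{rec}), $(n-2v-\lambda_\ell)q=\alpha_\ell u_{\ell-1}\kappa_\ell$.
Using (\ref{almost}), $\sum_j|u_j|\le\sqrt\ell$, $\alpha_\ell\le n$, and $\ell<n$, we find
\[
\EX_\mu(n-2v-\lambda_\ell+1)q^2=\EX_\mu q^2+\alpha_\ell u_{\ell-1}\EX_\mu\kappa_\ell q
\ge1-\frac\ell{2n^2}-\frac{n\sqrt\ell}{2n^2}>0.
\]
So the coset contains a vector $x$ with $n-2|x|>\lambda_\ell-1$, i.e., $|x|<\xi_\ell^{(n)}+\frac12$. Since
this holds for every coset, the lemma follows.
\finito

\section{Conclusion}\label{conc}

Three questions remain open:
\begin{itemize}
\item
When the fractional part of $\tau(n,k)$ is less than $\sqrt{k/n}$, Theorem \ref{main} leaves two
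candidates for $R(n,k)$. Is there a simple rule for choosing between them? In Section \ref{note}, the
answer depends on the positions of the other zeros of the Krawtchouk polynomial.
\item
For how large a ratio $k/n$ does Theorem \ref{codes} hold, and how close to $\tau(n,k)$ can codes come
when $k$ is even? Applying the theorem to $k+1$ shows that, for even $k\le c_0n-1$, codes achieve
(\ref{asym}). An additive error of one is less clear in view of \cite{BOS26}.
\item
Bazzi's question on linear codes: for $d\to\infty$ and $d=o(n)$, can a linear code of dual distance $d$
have covering radius $\frac n2-O(\sqrt{dn})$? By Theorem \ref{codes}, unrestricted codes can. Theorem
\ref{linear}(b) separates linear codes from \Tie's bound when $d\ge c_2\sqrt n$, but only by a term that
is $o(\sqrt{dn})$ in this regime.
\end{itemize}

\end{document}
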